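\documentclass[12pt,numbers=noenddot,parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Rm}{\mathcal{R}m}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title{A Short Proof of the Fundamental Theorem for Generalised Hypersurfaces}
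\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Abstract}

Cort\'es and Schiller found Gauß and Codazzi equations for hypersurfaces in the base of an exact Courant algebroid, and a fundamental theorem which realises Riemannian solutions of the flat equations in Euclidean space. We give short proofs of both results. A single comparison identity produces all six equations. The same identity computes the generalised Riemann tensor when two of its arguments are covectors, and two substitutions in the resulting formula show that twist and dilaton vanish. Neither the full curvature of the canonical connection nor the classification of flat Courant algebroids is needed. We also restore a missing term in one Codazzi equation, and show that a compatibility condition used tacitly in the original proof is necessary and sufficient.

\textit{MSc classification}: 53D18; 53B25.

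\textit{Key words:} Courant algebroids, generalised Riemann tensor, hypersurfaces, Gauß and Codazzi equations

\section{Introduction}

A metric and a symmetric two-tensor come locally from a Euclidean hypersurface exactly when they solve the equations of Gauß and Codazzi. Cort\'es and Schiller carried this circle of ideas over to generalised geometry. They attach to a hypersurface a generalised second fundamental form $\cK$ and a conormal exterior curvature $\cL$, derive two Gauß and four Codazzi equations \cite[Theorems 5.14 and 5.19]{CS}, and prove a converse for flat Riemannian ambient spaces \cite[Theorem 7.6]{CS}. The substance of the converse is a rigidity statement: the equations leave no room for a twist or a dilaton.

Their proof, the only one known to us, starts from the complete curvature formulas for the canonical connection \cite{CMMS}. From these and the equation of motion of the dilaton it deduces that flat Riemannian Courant algebroids are trivial \cite[Theorem 6.3 and Corollary 6.5]{CS}. To apply this on a hypersurface, it constructs a partial connection over a degenerate Courant algebroid, with a partially defined curvature, and completes the data at each point by choosing normal derivatives.

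We avoid these steps by looking only at the components
\[
 \Rm^D(x,\xi,y,\eta),\qquad x,y \text{ tangential},\quad \xi,\eta\in\ker\pi=T^*M .
\]
The Gauß and Codazzi equations control them, and they contain neither the classical Riemann tensor nor any normal derivative.

Section \ref{sec:comp} contains the comparison identity. In section \ref{sec:GC} we apply it to a product connection and read off the Gauß and Codazzi equations, in every signature and for every generalised Levi-Civita connection. In section \ref{sec:rig} we apply it to the ordinary Levi-Civita connection and obtain rigidity from the linear algebra of a skew endomorphism. Section \ref{sec:fth} concludes with the following result, stated in full as Theorem \ref{thm:main}.

\begin{theorem}
Consider Riemannian generalised hypersurface data on a manifold $\Sigma$ of dimension $m\ge2$, with dilaton $e_\Sigma$ and with
\begin{equation}\label{eq:compat}
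 \cL=\tfrac1m\ip{e_\Sigma,\cdot}.
\end{equation}
If the flat Gauß and Codazzi equations hold, then all components of the twist and the dilaton vanish, and on every simply connected open set the data are induced by an isometric immersion into $\R^{m+1}$.
\end{theorem}

Two differences from \cite{CS} should be noted. First, \eqref{eq:compat} is not listed among the hypotheses there. It is used in \cite[Lemma 7.3]{CS}, where $\cL$ is identified with the conormal exterior curvature of a canonical connection. Without it the statement is false (Example \ref{ex}). As it also follows from the conclusion, our theorem covers every case in which the conclusion of \cite[Theorem 7.6]{CS} holds. Second, the third Codazzi equation of \cite{CS} lacks a term quadratic in $\cL$. We prove the theorem for both the printed and the corrected equation.

From \cite{CS} we keep the plan of reducing to the classical theorem and the idea of realising the data in $\Sigma\times\R$. Expanding generalised curvature around a reference connection is a standard technique, see \cite{JV,CMMS}, and the comparison with a direct sum connection is a familiar route to the classical Gauß and Codazzi equations. Our contribution is the choice of curvature components, the argument of Proposition \ref{prop:rig}, and a form of the comparison identity which serves both purposes. The flatness results of \cite{CS} in indefinite signature are not treated here. For a weaker notion of flatness, which admits compact simple Lie groups, see \cite{CPR}.

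\subsection{Notation and Conventions}

We follow \cite{CS}; for background see \cite{GFS}. A generalised metric $\cG$ identifies an exact Courant algebroid $E\to M$ with $\mathbb TM=TM\oplus T^*M$. The anchor $\pi$ is the projection to $TM$, and
\begin{align*}
 \ip{X+\xi,Y+\eta}&=\tfrac12(\xi(Y)+\eta(X)),\\
 [X+\xi,Y+\eta]&=[X,Y]+L_X\eta-i_Y\dd\xi+H(X,Y,\cdot)
\end{align*}
for a closed three-form $H$, the \emph{twist}. There is a semi-Riemannian metric $g$ such that $E$ is the orthogonal sum of the bundles $E_\pm$ of vectors $X_\pm:=X\pm gX$, with $\cG=\pm\ip{\cdot,\cdot}$ on $E_\pm$. Thus $\cG(X_\pm,Y_\pm)=g(X,Y)$. We write $\nabla$ and $R$ for the Levi-Civita connection of $g$ and its curvature, and put $g(H_XY,Z)=H(X,Y,Z)$.

A generalised connection $D$ is tensorial in the direction, obeys the Leibniz rule through $\pi$, and preserves $\ip{\cdot,\cdot}$. It is \emph{Levi-Civita} (LC) if it preserves $E_\pm$ and is torsion-free, that is,
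\begin{equation}\label{eq:tors}
 \ip{D_vw-D_wv,z}+\ip{D_zv,w}=\ip{[v,w],z}.
\end{equation}
A divergence operator has the form $\dv=\dv^g\circ\pi-\ip{e,\cdot}$, where $e=e^++e^-\in\Gamma(E_+\oplus E_-)$ is the \emph{dilaton}. For $\dim M\ge2$ put $u^\pm=\pm\pi e^\pm/(\dim M-1)$. The \emph{canonical} generalised LC connection with divergence $\dv$ is \cite[Lemma 3.17]{GFS}
\begin{equation}\label{eq:can}
\begin{split}
 D_{X_\pm}Y_\pm&=\big(\nabla_XY\pm\tfrac16H_XY+g(X,Y)u^\pm-g(u^\pm,Y)X\big)_\pm,\\
 D_{X_\mp}Y_\pm&=\big(\nabla_XY\pm\tfrac12H_XY\big)_\pm .
\end{split}
\end{equation}
For any generalised connection and sections $a,b,v,w$, let $D^2_{v,w}=D_vD_w-D_{D_vw}$ and
\begin{equation}\label{eq:Rm}
\begin{split}
 2\Rm^D(a,b,v,w)={}&\ip{D^2_{v,w}b-D^2_{w,v}b,a}+\ip{D^2_{b,a}v-D^2_{a,b}v,w}\\
 &-\operatorname{tr}_E\big(\ip{Dv,w}\ip{Db,a}\big),
\end{split}
\end{equation}
the trace being formed with $\ip{\cdot,\cdot}$. For torsion-free $D$ this is the generalised Riemann tensor \cite{HZ}, a section of $\mathrm{Sym}^2\Lambda^2E^*$ \cite[Proposition 4.10]{JV}. If $D$ preserves $E_\pm$, then \eqref{eq:Rm} shows term by term that
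\begin{equation}\label{eq:mixed}
 \Rm^D(E_\pm,E_\mp,E_\pm,E_\mp)=0 .
\end{equation}

\section{The Comparison of Two Generalised Connections}\label{sec:comp}

Let $D'$ and $D=D'+S$ be generalised connections. Each $S_v$ is skew, so that
\[
 \partial S(v,w,z):=\ip{S_vw-S_wv,z}+\ip{S_zv,w}
\]
is a three-form. Define $\tau(v,w)\in E$ by $\ip{\tau(v,w),z}=\partial S(v,w,z)$.

\begin{lemma}\label{lem:comp}
Suppose that, at a point $p$, the vectors $\tau(v,w)$ and $\tau(b,a)$ lie in an isotropic subspace $I\subset E_p$ such that $D'_z=0$ for all $z\in I$. Then at $p$
\begin{equation}\label{eq:comp}
\begin{split}
 2(\Rm^D&-\Rm^{D'})(a,b,v,w)\\
 ={}&\ip{(D'_vS)_wb-(D'_wS)_vb,a}+\ip{(D'_bS)_av-(D'_aS)_bv,w}\\
 &+\ip{S_vb,S_wa}-\ip{S_wb,S_va}+\ip{S_bv,S_aw}-\ip{S_av,S_bw}\\
 &+\ip{S_vw-S_wv,\,S_ba-S_ab}.
\end{split}
\end{equation}
\end{lemma}

We refer to the three rows on the right as the first, second and third line. They involve $S$ only in the directions $a,b,v,w$.

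\begin{proof}
By the Leibniz rule,
\[
 D^2_{v,w}b=(D')^2_{v,w}b+(D'_vS)_wb+S_vS_wb+(S_vD'_w+S_wD'_v)b-D_{S_vw}b .
\]
Insert this in \eqref{eq:Rm}. The second and third summands give the first two lines of \eqref{eq:comp}. The fourth is symmetric in $v,w$ and drops out.

Put $\lambda=S_vw-S_wv$, define $\theta$ by $\ip{\theta,z}=\ip{D'_zv,w}$, and let $\rho=\theta+\tau(v,w)$. Then $\ip{D_zv,w}=\ip{\rho-\lambda,z}$. Define $\tilde\lambda,\tilde\theta,\tilde\rho$ likewise for the pair $(b,a)$. The fifth summand and the two trace terms contribute
\[
 -\ip{\lambda,\tilde\rho-\tilde\lambda}-\ip{\tilde\lambda,\rho-\lambda}
 -\ip{\rho-\lambda,\tilde\rho-\tilde\lambda}+\ip{\theta,\tilde\theta}
 =\ip{\lambda,\tilde\lambda}-\ip{\rho,\tilde\rho}+\ip{\theta,\tilde\theta}.
\]
By assumption $I$ is orthogonal to $\theta$, $\tilde\theta$ and itself. Hence $\ip{\rho,\tilde\rho}=\ip{\theta,\tilde\theta}$, which leaves the third line.
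\end{proof}

\section{Generalised Gauß and Codazzi Equations}\label{sec:GC}

Let $D$ be a generalised LC connection and $\Sigma\subset M$ a hypersurface with unit normal $n$, where $\varepsilon:=g(n,n)\in\{1,-1\}$. The bundle $E_\Sigma=\{n_+,n_-\}^\perp$ is $\mathbb T\Sigma$, twisted by the pullback $H_\Sigma$ of $H$. It inherits a generalised metric $\cH$, with underlying metric $h$ and eigenbundles $E_\Sigma^\pm$. For sections $x,y$ of $E_\Sigma$, let $D^\Sigma_xy$ be the orthogonal projection of $D_xy$ to $E_\Sigma$.

For $x\in E_\Sigma$ and $a\in E^\pm_\Sigma$ define
\[
 \cA_\pm x=D_xn_\pm\in E_\Sigma^\pm,\qquad
 \cK(x,a)=\cH(\cA_\pm x,a),\qquad
 \cL(a)=\cG(D_{n_\pm-n_\mp}n_\pm,a).
\]
In the notation of \cite{CS}, $\cK=\cK^{n_+}+\cK^{n_-}$ and $\cL=\cL^++\cL^-$. Put $\omega(x,y)=\cK(x,y)-\cK(y,x)$, and define $\cA^*a\in E_\Sigma^\pm$ by $\cH(\cA^*a,b)=\cK(b,a)$ for $b\in E_\Sigma^\pm$.

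\begin{theorem}[Generalised Gauß and Codazzi equations]\label{thm:GC}
Fix a sign and let $\ell=n_\pm-n_\mp$. For $a,b,v,w\in\Gamma(E_\Sigma^\pm)$ and $\bar b\in\Gamma(E_\Sigma^\mp)$ one has $\omega(a,\bar b)=0$ and
\begin{align}
 \pm2\varepsilon(\Rm^D&-\Rm^{D^\Sigma})(a,b,v,w)\notag\\*
 ={}&\cK(v,b)\cK(w,a)-\cK(w,b)\cK(v,a)\notag\\*
 &+\cK(b,v)\cK(a,w)-\cK(a,v)\cK(b,w)+\omega(v,w)\omega(b,a),\tag{G1}\\[1ex]
 \pm2\varepsilon(\Rm^D&-\Rm^{D^\Sigma})(a,\bar b,v,w)\notag\\*
 ={}&\cK(\bar b,v)\cK(a,w)-\cK(a,v)\cK(\bar b,w)+\omega(v,w)\cK(\bar b,a),\tag{G2}
\end{align}
as well as
\begin{align}
 \pm2\Rm^D(a,\bar b,\ell,w)
 ={}&(D^\Sigma_{\bar b}\cK)(a,w)-(D^\Sigma_a\cK)(\bar b,w)+\varepsilon\cL(w)\cK(\bar b,a),\tag{C1}\\[1ex]
 \pm2\Rm^D(a,b,\ell,w)
 ={}&(D^\Sigma_w\omega)(a,b)+(D^\Sigma_b\cK)(a,w)-(D^\Sigma_a\cK)(b,w)\notag\\*
 &+\varepsilon\cL(b)\cK(w,a)-\varepsilon\cL(a)\cK(w,b)\notag\\*
 &+\varepsilon\cL(w)\omega(b,a),\tag{C2}\\[1ex]
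 \pm2\Rm^D(a,\ell,\ell,b)
 ={}&-(D^\Sigma_b\cL)(a)-(D^\Sigma_a\cL)(b)\notag\\*
 &-\omega(a,\cA_\pm b)-\omega(b,\cA_\pm a)\notag\\*
 &+\cH(\cA^*a,\cA^*b)-\cH(\cA_\mp a,\cA_\mp b)+\varepsilon\cL(a)\cL(b),\tag{C3}\\[1ex]
 \pm2\Rm^D(a,\ell,\ell,\bar b)
 ={}&-(D^\Sigma_{\bar b}\cL)(a)+(D^\Sigma_a\cL)(\bar b)\notag\\*
 &-\omega(a,\cA_\pm\bar b)+\omega(\bar b,\cA_\mp a)\notag\\*
 &+\cK(\cA_\pm\bar b,a)-\cK(\cA_\mp a,\bar b).\tag{C4}
\end{align}
\end{theorem}

\begin{proof}
Locally $M$ is a neighbourhood of $\Sigma\times\{0\}$ in $\Sigma\times\R$, with $n=\partial_t$. Extend $n_\pm$ as $\partial_t\pm\varepsilon\,\dd t$, so that $\ell=\pm2\varepsilon\,\dd t$. Let $D'$ be the product of $D^\Sigma$ with the trivial connection of $\mathbb T\R$. Thus $D'_xy=D^\Sigma_xy$ for $t$-independent sections of $\mathbb T\Sigma$, these sections are parallel in the directions $n_\pm$, and $D'n_\pm=0$. In particular $D'_\ell=0$. On such sections $\Rm^{D'}$ equals $\Rm^{D^\Sigma}$, and it vanishes if any of them are replaced by $\ell$.

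Let $S=D-D'$. Along $\Sigma$ the definitions give, for $x\in E_\Sigma$,
\begin{equation}\label{eq:S1}
 S_xa=-\varepsilon\cK(x,a)n_\pm,\qquad
 S_x\ell=\cA_\pm x-\cA_\mp x,\qquad
 S_\ell\ell=\cH^{-1}\cL .
\end{equation}
So $S_xy$ is normal for $x,y\in E_\Sigma$, and $\partial S$ vanishes on $E_\Sigma$. As $\ell$ is a closed one-form, \eqref{eq:tors} gives $\partial S(\ell,x,y)=\ip{[\ell,x],y}=0$. Hence $\partial S$ vanishes on $E_\Sigma\oplus\R\ell=\ell^\perp$, and Lemma \ref{lem:comp} applies to arguments in this bundle with $I=\R\ell$.

Since $\ip{S_x\ell,y}=\pm\cK(x,y)$, the equation $\partial S(\ell,x,y)=0$ says that $\ip{S_\ell x,y}=\pm\omega(x,y)$. But $S_\ell=D_\ell$ preserves $E_+$ and $E_-$. Therefore $\omega(a,\bar b)=0$ and
\begin{equation}\label{eq:S2}
 S_\ell a=\cA_\pm a-\cA^*a-\varepsilon\cL(a)n_\pm,\qquad
 S_\ell a-S_a\ell=\cA_\mp a-\cA^*a-\varepsilon\cL(a)n_\pm .
\end{equation}
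The formulas for $\bar b$ arise by reversing the sign, which turns $\ell$ into $-\ell$.

Now substitute \eqref{eq:S1} and \eqref{eq:S2} in \eqref{eq:comp}, using $\ip{n_\pm,n_\pm}=\pm\varepsilon$. In the first line $D'_\ell S=0$, while $D'_x$ acts on $\cK$, $\omega$ and $\cL$ as $D^\Sigma_x$. For (G1) and (G2) the first line vanishes, since it pairs normal with tangential vectors, and the other two lines are the products displayed. For (C1) the second line vanishes, since each term pairs $E_+$ with $E_-$ or a normal with a tangential vector. The first and third lines give the derivatives and the last term. For (C2), (C3) and (C4), the three displayed rows are the three lines of \eqref{eq:comp} in order, multiplied by $\pm1$.
\end{proof}

\begin{remark}\label{rem:LL}
By \eqref{eq:mixed}, $\ell$ may be replaced by $n_\pm$ in (C1). Writing out $\omega$ and $\cA^*$ and using $\omega(a,\bar b)=0$, one obtains the equations of \cite[Theorems 5.14 and 5.19]{CS}, except that $\varepsilon\cL(a)\cL(b)$ is absent there. For an independent check of this term, take a hyperplane in Euclidean space, $H=0$, and the canonical connection for which $u^+$ is a constant unit tangent vector $X$. With $a=b=X_+$, it is the only non-zero term on the right of (C3), and the curvature formulas of \cite{CMMS} give $2\Rm^D(a,\ell,\ell,a)=1$.
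\end{remark}

\section{Curvature along the Kernel of the Anchor}\label{sec:rig}

From now on $g$ is Riemannian and $D$ is the canonical connection \eqref{eq:can}. Fix a sign and abbreviate
\[
 X\cdot Y=g(X,Y),\qquad T=\pm\tfrac16H,\qquad u=u^\pm,\qquad
 \hat V=V_\pm-V_\mp=\pm2gV\in T^*M .
\]

\begin{lemma}\label{lem:key}
If $X$ and $Y$ are both orthogonal to $u$, $V$ and $W$, then
\begin{equation}\label{eq:key}
\begin{split}
 \pm2\Rm^D(X_\pm,\hat V,Y_\pm,\hat W)
 ={}&2(\nabla_YT)(X,V,W)-2(\nabla_XT)(Y,V,W)\\
 &+(V\cdot W)(\nabla_Xu\cdot Y+\nabla_Yu\cdot X)\\
 &+4\,T_XY\cdot T_VW+4\,T_XW\cdot T_YV+8\,T_XV\cdot T_YW\\
 &+(X\cdot Y)\big\{(u\cdot V)(u\cdot W)-2|u|^2\,V\cdot W\big\}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Take $D'_v=\nabla_{\pi v}$. It vanishes in the directions of the maximally isotropic bundle $T^*M$. So the trace term in \eqref{eq:Rm} is zero, and
\begin{equation}\label{eq:RmLC}
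 2\Rm^{D'}(a,b,v,w)=\ip{R(\pi v,\pi w)b,a}+\ip{R(\pi b,\pi a)v,w}.
\end{equation}
This vanishes on $(x,\hat V,y,\hat W)$, where $x=X_\pm$ and $y=Y_\pm$. From \eqref{eq:can}, $S=D-D'$ has $\partial S=\frac12\pi^*H$, so Lemma \ref{lem:comp} applies with $I=T^*M$. Again from \eqref{eq:can},
\begin{align*}
 S_xy&=\big(T_XY+(X\cdot Y)u\big)_\pm,\\
 S_{\hat V}x&=2(T_XV)_\pm,\\
 S_x\hat V&=\big(T_XV-(u\cdot V)X\big)_\pm+3(T_XV)_\mp,\\
 S_{\hat V}\hat W&\equiv\big(-2T_VW+(V\cdot W)u-(u\cdot W)V\big)_\pm \pmod{E_\mp}.
\end{align*}
The last formula holds for arbitrary $V,W$ and may be differentiated. The first line of \eqref{eq:comp} is $\ip{(\nabla_YS)_{\hat W}\hat V,x}+\ip{(\nabla_XS)_{\hat V}\hat W,y}$, and this gives the derivative terms in \eqref{eq:key}.

Put $\mu=(u\cdot V)T(X,Y,W)-(u\cdot W)T(X,Y,V)$. Multiplied by $\pm1$, the two added terms of the second line, its two subtracted terms, and the third line contribute respectively
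\begin{align*}
 &4\,T_XW\cdot T_YV+2\mu,\\
 &4\,T_XY\cdot T_VW+2(X\cdot Y)\big\{(u\cdot V)(u\cdot W)-|u|^2\,V\cdot W\big\}-\mu,\\
 &8\,T_XV\cdot T_YW-(X\cdot Y)(u\cdot V)(u\cdot W)-\mu .
\end{align*}
Their sum is the rest of \eqref{eq:key}.
\end{proof}

\begin{proposition}\label{prop:rig}
Let $\Sigma\subset M$ be a hypersurface of dimension $m\ge2$. Suppose that at every point of $\Sigma$
\begin{equation}\label{eq:hyp}
 \Rm^D(X_\pm,\xi,Y_\pm,\eta)=0\qquad\text{for all }X,Y\in T\Sigma\cap u^\perp,\quad\xi,\eta\in T^*M .
\end{equation}
Then the ambient tensors $u$ and $H$ vanish at every point of $\Sigma$.
\end{proposition}

\begin{proof}
Let $p\in\Sigma$ and $P=T_p\Sigma\cap u^\perp$, so that $\dim P\ge m-1\ge1$. For a unit vector $X\in P$, the map $T_X$ is a skew endomorphism of $X^\perp\subset T_pM$, a space which contains $u$. For $Y=X$ and $W=V\in X^\perp$, equation \eqref{eq:key} reads
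\[
 0=12|T_XV|^2+(u\cdot V)^2-c|V|^2,\qquad c:=2|u|^2-2\nabla_Xu\cdot X .
\]
By polarisation,
\begin{equation}\label{eq:square}
 12\,T_X^2V=(u\cdot V)u-cV\qquad\text{for all }V\in X^\perp .
\end{equation}

Suppose that $u\neq0$ at $p$. Since $T_X$ commutes with its square, it commutes with $V\mapsto(u\cdot V)u$. Hence $|u|^2T_Xu=(u\cdot T_Xu)u=0$. Taking $V=u$ in \eqref{eq:square} now gives $c=|u|^2$. For every unit vector $X\in P$ we have found
\begin{equation}\label{eq:three}
 T_Xu=0,\qquad \nabla_Xu\cdot X=\tfrac12|u|^2,\qquad
 T_X^2=-\tfrac1{12}|u|^2\,\mathrm{id}\ \text{ on }\{X,u\}^\perp .
\end{equation}
The kernel of the two-form $i_uT$ thus contains $P\oplus\R u$, which has codimension at most one in $T_pM$. Therefore $i_uT=0$ at $p$. This applies at every point of $\Sigma$ where $u\ne0$, so $i_uT=0$ along all of $\Sigma$. Differentiating tangentially, we get
\begin{equation}\label{eq:diff}
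 (\nabla_XT)(Y,u,Z)=T_YZ\cdot\nabla_Xu\qquad\text{for }X\in T_p\Sigma,\ Y,Z\in T_pM .
\end{equation}

By \eqref{eq:three}, the space $\{X,u\}^\perp$ carries an invertible skew endomorphism. Its dimension $m-1\ge1$ is therefore even, and $P$ contains an orthonormal pair $X,Y$. The vector $Z=T_XY=-T_YX$ is orthogonal to $X$, $Y$ and $u$. For $V=u$ and $W=Z$, only the first two terms of \eqref{eq:key} survive. With \eqref{eq:diff} and \eqref{eq:three} we obtain
\begin{align*}
 0&=(\nabla_YT)(X,u,Z)-(\nabla_XT)(Y,u,Z)\\
  &=T_X^2Y\cdot\nabla_Yu+T_Y^2X\cdot\nabla_Xu=-\tfrac1{12}|u|^4,
\end{align*}
a contradiction.

So $u=0$ along $\Sigma$. Then $c=0$, and \eqref{eq:square} shows that the skew map $T_X$ vanishes for every $X\in T\Sigma$. A three-form whose kernel contains a hyperplane is zero.
\end{proof}

The triviality of flat Riemannian Courant algebroids \cite[Corollary 6.5]{CS} is a by-product.

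\begin{corollary}
If $\dim M\ge3$ and $\Rm^D=0$, then $H=0$, $e=0$ and $g$ is flat.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:rig}, with both signs, to a hypersurface through each point. Then use \eqref{eq:RmLC}.
\end{proof}

\section{The Fundamental Theorem for Generalised Hypersurfaces}\label{sec:fth}

\paragraph{General assumptions.}
Let $\dim\Sigma=m\ge2$; this bound is a standing assumption of \cite{CS} as well. By \emph{generalised hypersurface data} we mean the following objects, as in \cite[\S7]{CS}:
\begin{itemize}
\item an exact Courant algebroid $E_\Sigma$ with a Riemannian generalised metric $\cH$, described by $(h,H_\Sigma)$;
\item a divergence operator $\dv_\Sigma=\dv^h\circ\pi-\ip{e_\Sigma,\cdot}$, and the canonical connection $D^\Sigma$ with divergence $\dv_\Sigma+\frac1m\ip{e_\Sigma,\cdot}$;
\item a section $\cL$ of $E_\Sigma^*$, and a bilinear form $\cK$ on $E_\Sigma$ given by
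\begin{equation}\label{eq:K}
\begin{split}
 \cK(X_\pm,Y_\pm)&=(k-f^\pm h\mp\tfrac16H^\perp)(X,Y),\\
 \cK(X_\mp,Y_\pm)&=(k\mp\tfrac12H^\perp)(X,Y),
\end{split}
\end{equation}
with $k$ a symmetric two-tensor, $H^\perp$ a two-form, and $f^\pm$ functions (written $e_\pm^\perp/(2m)$ in \cite{CS}).
\end{itemize}
The dilaton of $D^\Sigma$ is $\frac{m-1}{m}e_\Sigma$. So $D^\Sigma$ is given by \eqref{eq:can} for $h$, $H_\Sigma$ and $u_\Sigma^\pm:=\pm\frac1m\pi e_\Sigma^\pm$, and condition \eqref{eq:compat} reads $\cL(X_\pm)=h(u_\Sigma^\pm,X)$.

The \emph{flat Gauß and Codazzi equations} are (G1)--(C4) with $\varepsilon=1$ and with $\Rm^D$ replaced by zero. We allow (C3) either with or without the term $\cL(a)\cL(b)$.

\paragraph{Data induced by a canonical connection.}
Let $\Sigma$ be a hypersurface in a Riemannian manifold $M$ carrying the connection \eqref{eq:can}. The induced operator $\dv_\Sigma$ is defined by taking for $e_\Sigma$ the tangential part of $e$. Then $u_\Sigma^\pm$ is the tangential part of $u^\pm$, so the tangential part of \eqref{eq:can} is the connection $D^\Sigma$ just described. Putting $Y=n$ in \eqref{eq:can} gives \eqref{eq:K} and \eqref{eq:compat}, with
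\begin{equation}\label{eq:induced}
 k(X,Y)=\nabla_Xn\cdot Y,\qquad H^\perp=i_nH,\qquad f^\pm=u^\pm\cdot n,\qquad \cL(X_\pm)=u^\pm\cdot X .
\end{equation}

\begin{theorem}\label{thm:main}
For generalised hypersurface data satisfying the flat Gauß and Codazzi equations, the following are equivalent.
\begin{enumerate}
\item[(i)] The compatibility condition \eqref{eq:compat} holds.
\item[(ii)] The fields $e_\Sigma$, $f^\pm$, $H_\Sigma$, $H^\perp$ and $\cL$ vanish, and $(h,k)$ solves the classical flat Gauß and Codazzi equations. Every simply connected open set $U\subset\Sigma$ has an isometric immersion into $\R^{m+1}$ along which the untwisted algebroid $\mathbb T\R^{m+1}$, with Euclidean metric and zero dilaton, induces $(\cH,\dv_\Sigma,D^\Sigma,\cK,\cL)$.
\end{enumerate}
The immersion is unique up to an isometry of $\R^{m+1}$.
\end{theorem}

\begin{proof}
Under (ii) both sides of \eqref{eq:compat} vanish. Conversely, assume (i). On $\Sigma\times\R$ put
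\[
 g=\dd t^2+h+2tk,\qquad H=H_\Sigma+\dd(tH^\perp),\qquad u^\pm=u_\Sigma^\pm+f^\pm\partial_t .
\]
Let $M$ be the open neighbourhood of $\Sigma\times\{0\}$ on which $g$ is positive definite. The form $H$ is closed. By \eqref{eq:induced} and (i), the connection \eqref{eq:can} on $M$ induces exactly the given data, for $n=\partial_t$.

We check \eqref{eq:hyp} for each sign. Let $X,Y\in T\Sigma$ be orthogonal to $u^\pm$, so that $\cL(X_\pm)=\cL(Y_\pm)=0$. Along $\Sigma$ we have $T^*M\subset E_\Sigma^\pm\oplus E_\Sigma^\mp\oplus\R\ell$. Expand $\xi$ and $\eta$ accordingly. By the symmetries of $\Rm^D$, each resulting term of $\Rm^D(X_\pm,\xi,Y_\pm,\eta)$ is either zero by \eqref{eq:mixed}, or is computed by one of (G1), (G2), (C1), (C2), (C3). In (C3) the arguments are $X_\pm$ and $Y_\pm$, so its two versions agree. Theorem \ref{thm:GC} and the flat equations therefore show that all terms vanish.

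Proposition \ref{prop:rig} gives $u^+=u^-=0$ and $H=0$ at all points of $\Sigma$. Hence $e_\Sigma$, $f^\pm$, $H_\Sigma$, $H^\perp$ and $\cL$ vanish. Now $\cK=\pi^*k$ and $D^\Sigma_x=\nabla^h_{\pi x}$, and by \eqref{eq:RmLC} the flat equations (G1) and (C1) become
\begin{align*}
 h(R^h(V,W)Y,X)&=k(W,Y)k(V,X)-k(V,Y)k(W,X),\\
 (\nabla^h_Yk)(X,W)&=(\nabla^h_Xk)(Y,W).
\end{align*}
These are the classical equations. On a simply connected manifold, a solution $(h,k)$ is the pair of fundamental forms of an immersion into $\R^{m+1}$, unique up to isometry \cite[Chapter VII, Theorems 7.1 and 7.2]{KN}. By the paragraph on induced data, applied with $H=0$ and $e=0$, this immersion induces the given generalised data.
\end{proof}

\begin{example}\label{ex}
Condition (i) does not follow from the flat equations. Let $\Sigma$ be the Euclidean half-space $\{x^1>0\}\subset\R^m$, with $H_\Sigma=0$, $e_\Sigma=0$, $\cK=0$ and $\cL(X_\pm)=\psi(x^1)\,\dd x^1(X)$. Then (G1), (G2), (C1) and (C2) hold trivially, and (C4) holds because $\psi\,\dd x^1$ is closed. Equation (C3) reads $2\psi'=\psi^2$ and is solved by $\psi=-2/x^1$. In the form printed in \cite{CS} it reads $\psi'=0$ and is solved by $\psi=1$. In both cases $\cL\ne0$, so the data are not induced from $\mathbb T\R^{m+1}$.
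\end{example}

\end{document}
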